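\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CP{{\mathbb C \mathbb P}}
\def\Zs{{\mathcal Z}}

\begin{document}

\title{Bach-Flat K\"ahler Surfaces\\ without Morse Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeBrun sorted the compact Bach-flat K\"ahler surfaces into six types. We give a
short proof of his theorem. The main step is to cut the gradient flow of the scalar
curvature into biholomorphic slabs. An energy bound on the slabs shows that
regular level sets are connected, and a volume bound shows that the
plurigenera vanish. No Morse theory and no construction of rational curves is needed.
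\end{abstract}

\section{Introduction}
\label{intro}

The critical points of the conformally invariant functional $\int_M|W|^2d\mu$ on a compact
$4$-manifold $M$ are the metrics whose \emph{Bach tensor}
$$B_{ab}=(\nabla^c\nabla^d+\tfrac12 r^{cd})W_{acbd}$$
is zero. Here $W$ and $r$ are the Weyl and Ricci tensors; the scalar curvature will be called $s$.
Derdzi\'nski \cite{derd} showed that if a K\"ahler metric $g$ is Bach-flat in this sense, then
$s^{-2}g$ is Einstein wherever $s\neq0$. LeBrun \cite{leb} turned this local fact into the global
classification that we reprove here. We write $\lambda$ for an Einstein constant, and call a complex
surface \emph{ruled} if it arises from a holomorphic $\CP_1$-bundle over a compact curve by
finitely many blow-ups, possibly none.

\begin{main}[LeBrun]
\label{summary}
A Bach-flat K\"ahler metric $g$ on a compact connected complex surface $(M,J)$ is anti-self-dual,
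or is conformal to an Einstein metric on a dense open set. More precisely, exactly one of the
following six alternatives holds.
\begin{enumerate}[{\rm I.}]
\item $s>0$ on all of $M$, and
\begin{enumerate}[{\rm (a)}]
\item $g$ is K\"ahler-Einstein with $\lambda>0$; or
\item $s^{-2}g$ is an Einstein metric with $\lambda>0$ and holonomy $\mathbf{SO}(4)$.
\end{enumerate}
\item $s\equiv0$, and
\begin{enumerate}[{\rm (a)}]
\item $g$ is K\"ahler-Einstein with $\lambda=0$; or
\item $g$ is anti-self-dual, $(M,J)$ is ruled, and no Einstein manifold is homeomorphic to $M$.
\end{enumerate}
\item $s<0$ at some point, and
\begin{enumerate}[{\rm (a)}]
\item $g$ is K\"ahler-Einstein with $\lambda<0$; or
\item $(M,J)$ is ruled, and $\Zs=s^{-1}(0)$ is a smooth, connected, totally umbilic hypersurface
whose complement has exactly two components. On each component, $s^{-2}g$ is a complete Einstein
metric with $\lambda<0$.
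\end{enumerate}
\end{enumerate}
\end{main}

The only earlier proof that we know of is the one in \cite{leb}. Ours differs from it in three main places.

\begin{itemize}
\item \emph{Connectedness.} LeBrun proves that $s$ is a Morse-Bott function, lists its possible
critical manifolds, and follows the sub-level and level sets through handle attachments and Dehn
surgeries \cite[Lemma 1, Prop.~3]{leb}. Morse-Bott theory also underlies Atiyah's general
connectedness theorem for moment maps \cite{atiyah}. We use neither. Lemma~\ref{connected}
is deduced from the Poincar\'e inequality and the homotopy invariance of the energy of a
holomorphic map, which goes back to Lichnerowicz \cite{lich}.

\item \emph{Ruledness.} When $s$ is non-constant, the argument of \cite[Lemma 5]{leb} divides
according to whether $J\nabla s$ generates a circle or a $2$-torus. In the first case it compactifies
generic orbits to a family of rational curves. Lemma~\ref{pluri} replaces both cases by one
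inequality. Its conclusion is classical \cite{chk,fujiki,lieb}, as is the use of the invariant
$L^{2/\ell}$ integral of a pluricanonical form to control automorphisms; see \cite[\S14]{ueno}.

\item \emph{Holonomy.} We keep the integral inequality of \cite[Prop.~4]{leb}, but apply it directly
to the rank of the curvature operator. It is then unnecessary to prove that $M$ is rational or simply
connected, or to construct a parallel complex structure.
\end{itemize}

Several short steps are LeBrun's, and are included so that the proof is complete. These are the
use of the constant $\kappa$ below, the proof of umbilicity, the exclusion of $\CP_2$, and the
treatment of type II(b), which rests on an argument of Yau \cite{yau}. In Lemma~\ref{regular} we
use volume comparison in place of the positive mass theorem, as suggested by a remark in \cite{leb}.
The local structure of $\Zs$ is also a special case of Gover's results on almost Einstein
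manifolds \cite{gover}, although we do not rely on them. For recent constructions motivated by type III(b), see
Li and Liu \cite{liliu}.

The local formulas are collected in \S\ref{local}, and the possible signs of $s$ are determined in
\S\ref{signs}. The two slab arguments occupy \S\ref{flow}. We assemble the proof of
Theorem~\ref{summary} in \S\ref{proofA}, and comment on the role of the K\"ahler condition in \S\ref{last}.

\section{The Bach Tensor}
\label{local}

Our Laplacian is $\Delta=-\tr\Hess$, and $\mathring r$ and $\Hess_0$ denote the trace-free Ricci tensor
and Hessian. The two halves $W_\pm$ of the Weyl tensor are regarded as trace-free endomorphisms of
$\Lambda^\pm$. For standard curvature formulas we refer to \cite{bes}.

On any K\"ahler surface $(M,g,J)$, with its complex orientation,
\begin{equation}
\label{weyl}
|W_+|^2=\frac{s^2}{24}.
\end{equation}
Put $S=s\mathring r+2\Hess_0s$, and let $S'$ and $S''$ be its $J$-invariant and $J$-anti-invariant parts.
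Derdzi\'nski's local formula for the Bach tensor \cite{derd}, \cite[\S1.5]{acg} reads
$6B=S'-\frac12S''$. Thus $g$ is Bach-flat exactly when
\begin{equation}
\label{bach}
s\mathring r+2\Hess_0 s=0.
\end{equation}
Since $\mathring r$ is $J$-invariant, \eqref{bach} makes $\Hess s$ $J$-invariant too. Equivalently, the
flow of $\nabla s$ is holomorphic and $J\nabla s$ is a Killing field.

Now let $(M,g,J)$ be as in Theorem~\ref{summary}, and set
$$\Zs=s^{-1}(0),\qquad h=s^{-2}g\quad\mbox{on }M-\Zs .$$
By the formulas for a conformal change, $h$ has trace-free Ricci tensor $s^{-1}S=0$, and its scalar
curvature is the restriction to $M-\Zs$ of the smooth function
\begin{equation}
\label{kappa}
\kappa=s^3-6s\Delta s-12|\nabla s|^2 .
\end{equation}

\begin{lem}
\label{einstein}
The function $\kappa$ is constant on $M$. On each component of $M-\Zs$, the metric $h$ is complete
and Einstein, with $\lambda=\kappa/4$.
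\end{lem}

\begin{proof}
The contracted Bianchi identity for $h$ gives $d\kappa=0$ on $M-\Zs$, and $\kappa=0$ on the interior of
$\Zs$. The union of these two open sets is dense, so $d\kappa\equiv0$.
Moreover, $\big|d\log|s|\big|_h=|ds|_g$ is bounded. Hence $|s|$ is bounded away from zero on any
$h$-bounded set, which therefore has compact closure in $M-\Zs$.
\end{proof}

\section{The Sign of the Scalar Curvature}
\label{signs}

When $s$ is non-constant, the first thing to check is that it can only vanish to first order.

\begin{lem}
\label{regular}
If $s$ is non-constant and $\Zs\neq\varnothing$, then $\kappa<0$, and $0$ is a regular value of $s$.
\end{lem}

\begin{proof}
Along $\Zs$ we have $\kappa=-12|\nabla s|^2$, so we need only exclude $\kappa=0$. Suppose that $\kappa=0$, and
let $p\in\Zs$. Then $\nabla s=0$ at $p$, and \eqref{bach} gives $\Hess s=2ag$ at $p$ for some $a\in\RR$.
The non-trivial Killing field $J\nabla s$ cannot vanish at a point together with its covariant derivative,
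so $a\neq0$. In normal coordinates at $p$ we thus have $s=a|x|^2+O(|x|^3)$. It follows that $\Zs$ is finite,
so that $(M-\Zs,h)$ is connected, as well as complete and Ricci-flat.

In the coordinates $y=x/(a|x|^2)$, we have $h=(1+o(1))|dy|^2$ as $y\to\infty$. An $h$-ball of large radius
$R$ about a fixed point therefore contains a region $R_0\leq|y|\leq(1-o(1))R$, with $R_0$ fixed, and so has volume at
least $(1-o(1))\pi^2R^4/2$. By the Bishop-Gromov theorem \cite{petersen}, a complete connected $4$-manifold with
non-negative Ricci curvature and this volume growth is isometric to $\RR^4$. Hence $W_+=0$ on $M-\Zs$.
Since $s\neq0$ there, this contradicts \eqref{weyl}.
\end{proof}

The possibilities for $s$ can now be read off from \eqref{kappa}.

\begin{prop}
\label{tri}
For a compact connected Bach-flat K\"ahler surface, one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $s$ is constant;
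\item $s$ is non-constant and everywhere positive, and $\kappa>0$;
\item $s$ takes both signs, $0$ is a regular value of $s$, and $\kappa<0$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that $s$ is non-constant. If it has a zero, Lemma~\ref{regular} gives (iii). If $s>0$ everywhere,
evaluating \eqref{kappa} at a minimum gives $\kappa\geq(\min s)^3>0$. If we had $s<0$ everywhere,
evaluating at a maximum and at a minimum would give $(\max s)^3\leq\kappa\leq(\min s)^3$, and $s$ would be
constant.
\end{proof}

\section{The Gradient Flow}
\label{flow}

This section does not use the Bach tensor. Let $(M,g,J)$ be a compact connected K\"ahler manifold of
complex dimension $m$, with K\"ahler form $\omega$. Let $f$ be a non-constant smooth real function
whose gradient flow $\Phi_t$ consists of biholomorphisms. In our application, $m=2$ and $f=s$.

Fix a regular value $c\in(\min f,\max f)$ and a component $Y$ of $f^{-1}(c)$. A trajectory of $\nabla f$
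meets $f^{-1}(c)$ at most once, and does so transversely. The map $(y,t)\mapsto\Phi_t(y)$ is therefore a
diffeomorphism of $Y\times\RR$ onto an open set $U\subset M$, and distinct components of $f^{-1}(c)$ give
disjoint open sets. Define $T:U\to\RR$ by $T(\Phi_t(y))=t$. The \emph{slabs}
$$A_k=\{k<T<k+1\}=\Phi_k(A_0),\qquad k\in\ZZ,$$
are pairwise disjoint, and each has compact closure in $U$.

Our first observation is that the Dirichlet energy of $T$ on a slab is bounded independently of $k$.

\begin{lem}
\label{connected}
The set $U$ has full measure in $M$, and each of the sets $\{f=c\}$, $\{f>c\}$ and $\{f<c\}$ is connected.
\end{lem}

\begin{proof}
Since $\Phi_t$ is holomorphic, its energy density $|d\Phi_t|^2=\tr_g\Phi_t^*g$ satisfies
$|d\Phi_t|^2\,\omega^m=2m\,\Phi_t^*\omega\wedge\omega^{m-1}$. Since $\Phi_t^*\omega$ is cohomologous to $\omega$,
\begin{equation}
\label{energy}
\int_M|d\Phi_t|^2d\mu=2m\Vol(M)\qquad\mbox{for all }t.
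\end{equation}
Let $L=\sup_{A_0}|dT|<\infty$. On $A_k$ we have $T=T\circ\Phi_{-k}+k$, and hence $|dT|\leq L\,|d\Phi_{-k}|$. Thus
$$\int_{A_k}|dT|^2d\mu\leq C:=2mL^2\Vol(M)\qquad\mbox{for all }k.$$

For each integer $N>0$, put $u_N=\max(0,1-|T|/N)$ on $U$, and $u_N=0$ elsewhere. This is a Lipschitz function
on $M$, because its support is a compact subset of $U$, and
$$\int_M|du_N|^2d\mu=\frac1{N^2}\sum_{k=-N}^{N-1}\int_{A_k}|dT|^2d\mu\leq\frac{2C}{N}.$$
By the Poincar\'e inequality on the compact connected manifold $M$, the $L^2$-distance from $u_N$ to the
constants tends to zero. But $u_N$ converges in $L^2$ to the characteristic function of $U$, by dominated
convergence. That function is thus constant almost everywhere, and so $U$ has full measure.

In particular, $U$ is dense. A second component of $f^{-1}(c)$ would sweep out a non-empty open set
disjoint from $U$, so $f^{-1}(c)=Y$. Finally, $\{f>c\}$ contains the dense connected subset
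$\{T>0\}\cong Y\times(0,\infty)$, and is therefore connected. The same reasoning applies to $\{f<c\}$.
\end{proof}

Our second observation is that a pluricanonical form would have to place a definite fraction of its volume
in every slab. Let $K$ denote the canonical line bundle.

\begin{lem}
\label{pluri}
$H^0(M,K^\ell)=0$ for every $\ell>0$.
\end{lem}

\begin{proof}
A holomorphic section $\phi$ of $K^\ell$, given locally by $b\,(dz^1\wedge\cdots\wedge dz^m)^{\ell}$, defines a finite
measure $\nu_\phi$ on $M$, given locally by $|b|^{2/\ell}$ times Lebesgue measure. This does not depend on the
coordinates, so $\nu_{\Phi_t^*\phi}(A)=\nu_\phi(\Phi_t(A))$ for every open set $A$.

Suppose that $H^0(M,K^\ell)\neq0$. The ratio $\nu_\phi(A_0)/\nu_\phi(M)$ is a continuous function on the compact
projective space $\mathbb P(H^0(M,K^\ell))$. It is positive, since a non-zero holomorphic section cannot vanish
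on the open set $A_0$. It thus has a lower bound $\varepsilon>0$. Applying this bound to $\Phi_k^*\phi$, for a fixed
$\phi\neq0$, we obtain
$$\nu_\phi(A_k)\geq\varepsilon\,\nu_\phi(M)\qquad\mbox{for all }k\in\ZZ.$$
This is impossible, because the $A_k$ are disjoint.
\end{proof}

\section{The Proof of Theorem \ref{summary}}
\label{proofA}

We return to a compact connected Bach-flat K\"ahler surface $(M,g,J)$, with Euler characteristic $\chi$ and
signature $\tau$. From the Enriques-Kodaira classification \cite{bpv} we need one statement: a compact K\"ahler
surface with $H^0(M,K^\ell)=0$ for all $\ell>0$ is either $\CP_2$ or ruled.

\begin{prop}
\label{ruled}
If $s$ is non-constant, then $(M,J)$ is ruled, and $\tau\leq0$.
\end{prop}

\begin{proof}
By Lemma~\ref{pluri}, applied to $f=s$, the surface is $\CP_2$ or ruled. Let $\bar s$ be the mean of $s$, and
solve $\Delta\psi=s-\bar s$. On any compact K\"ahler manifold, the Futaki invariant
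$\mathcal F(X)=\int_MX\psi\,d\mu$ vanishes on commutators of holomorphic vector fields \cite{calabi,futaki}.
Here $\mathcal F(\nabla s)=\int_M(s-\bar s)^2d\mu>0$. This excludes $\CP_2$, whose algebra
$\mathfrak{sl}(3,\CC)$ of holomorphic vector fields is spanned by commutators. Finally, a $\CP_1$-bundle over a
curve has signature zero, and each blow-up lowers the signature by one.
\end{proof}

The bound on the signature determines the holonomy in case I(b).

\begin{prop}
\label{holonomy}
If $s$ is positive and non-constant, then $h$ has holonomy $\mathbf{SO}(4)$.
\end{prop}

\begin{proof}
Every metric on $M$ satisfies
\begin{align*}
8\pi^2\chi&=\int_M\Big(|W_+|^2+|W_-|^2+\frac{s^2}{24}-\frac{|\mathring r|^2}{2}\Big)d\mu,\\
12\pi^2\tau&=\int_M\big(|W_+|^2-|W_-|^2\big)d\mu ,
\end{align*}
and the Weyl terms are conformally invariant. The metric $h$ is Einstein, while $g$ is not, because $s$ is non-constant. Using first
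$\tau\leq0$, then \eqref{weyl}, and then the formula for $\chi$ applied to both metrics, we get
\begin{equation}
\label{chain}
\int_M|W_-|_h^2\,d\mu_h\geq\int_M|W_+|_h^2\,d\mu_h=\int_M\frac{s^2}{24}\,d\mu_g>\int_M\frac{\kappa^2}{24}\,d\mu_h .
\end{equation}

The curvature operator of $h$ is the direct sum of the symmetric endomorphisms $W_\pm+\kappa/12$ of $\Lambda^\pm$.
Where such a block has rank at most one, its eigenvalues are $(\kappa/4,0,0)$, and so $|W_\pm|_h^2=\kappa^2/24$.
By \eqref{chain}, each block therefore has rank at least two somewhere. Now the holonomy algebra contains all
parallel translates of the image of the curvature operator \cite{ambrose}, and parallel transport preserves the
splitting $\mathfrak{so}(4)=\Lambda^+\oplus\Lambda^-$. Hence the holonomy algebra meets each summand
$\Lambda^\pm\cong\mathfrak{so}(3)$ in a subalgebra of dimension at least two, which can only be the whole summand.
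As $M$ is oriented, the holonomy group is $\mathbf{SO}(4)$.
\end{proof}

It remains to treat case II(b).

\begin{prop}
\label{scalarflat}
If $s\equiv0$ and $g$ is not Ricci-flat, then $(M,J)$ is ruled, and no Einstein manifold is homeomorphic to $M$.
\end{prop}

\begin{proof}
The Ricci form $\rho$ is a primitive $(1,1)$-form, and so is anti-self-dual. Thus
$$c_1\cdot[\omega]=0,\qquad 4\pi^2c_1^2=-\int_M|\rho|^2d\mu<0 .$$
The zero divisor of a non-trivial holomorphic section of $K^\ell$, $\ell>0$, would have area
$-\ell c_1\cdot[\omega]=0$, and so would be empty. Then $K^\ell$ would be trivial, contradicting $c_1^2<0$.
Since $c_1^2<0$ also excludes $\CP_2$, the surface is ruled. Moreover, $2\chi+3\tau=c_1^2<0$, whereas a compact orientable
Einstein $4$-manifold satisfies $2\chi\geq3|\tau|$ by the Hitchin-Thorpe inequality \cite{bes,hitchin}.
Orientability, $\chi$ and $|\tau|$ are homeomorphism invariants, so the last claim follows.
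\end{proof}

\begin{proof}[Proof of Theorem \ref{summary}]
We go through the three cases of Proposition~\ref{tri}.

In case (i), equation \eqref{bach} becomes $s\mathring r=0$. If $g$ is Einstein, it is of type I(a), II(a) or
III(a), according to the sign of $s$. If not, then $s\equiv0$, so $g$ is anti-self-dual by \eqref{weyl}, and is of
type II(b) by Proposition~\ref{scalarflat}.

In case (ii), Lemma~\ref{einstein} and Proposition~\ref{holonomy} show that $g$ is of type I(b).

In case (iii), $(M,J)$ is ruled by Proposition~\ref{ruled}, and $\Zs$ is a non-empty smooth hypersurface. Its second
fundamental form is the restriction of $|\nabla s|^{-1}\Hess s$. Since \eqref{bach} gives $\Hess_0s=0$ along $\Zs$,
the hypersurface is totally umbilic. By Lemma~\ref{connected}, with $f=s$ and $c=0$, it is connected, and its
complement has exactly two components. By Lemma~\ref{einstein}, $h$ is complete and Einstein on both, with
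$\lambda=\kappa/4<0$. So $g$ is of type III(b).

In every case, either $s\equiv0$ and $g$ is anti-self-dual, or $h$ is an Einstein metric on the dense open set
$M-\Zs$. The classes I, II and III are mutually exclusive by definition. Within each class, a K\"ahler-Einstein metric fails
(b): in class I because $s^{-2}g$ then has holonomy in $\mathbf U(2)$, in class II because $(M,g)$ is itself Einstein,
and in class III because $s$ has no zeros.
\end{proof}

\section{Concluding Remarks}
\label{last}

The connectedness assertions in III(b) do not follow from the conformal Einstein equation alone. For a standard
example, let $N$ be a closed hyperbolic $3$-manifold, and give $(\RR/2\pi k\ZZ)\times N$ the product metric, where $k$ is a positive integer. If $\theta$ is the coordinate on the circle, then
$\sigma=\sin\theta$ satisfies $\sigma\mathring r+2\Hess_0\sigma=0$, and yet its zero set has $2k$ components.
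The proof of Lemma~\ref{connected} isolates what the K\"ahler condition adds. It is used there only to bound the
energy \eqref{energy} uniformly in time. That lemma therefore holds for any smooth function on a compact connected
Riemannian manifold whose gradient flow has uniformly bounded energy.

\end{document}
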